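\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\CmI{\mathcal{C}^{-\infty}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sg{\mathsf{g}}
\newcommand\sH{\mathsf{H}}
\newcommand\bu{\mathbf{u}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\ev{\lambda}
\newcommand\WF{\operatorname{WF}}
\newcommand\RP{\operatorname{RP}}
\newcommand\Min{\operatorname{Min}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Emic[1]{E_{\mathrm{mic},#1}}
\newcommand\Epp{E_{\mathrm{pp}}}

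\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Symbolic potentials of order zero]
{A short proof of asymptotic completeness for symbolic potentials of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35P25, 81U05}
\keywords{scattering metrics, degree zero potentials, radial points,
microlocal Morse decomposition, asymptotic completeness}

\begin{abstract}
A short proof is given of the theorem of Hassell, Melrose and Vasy which
parameterizes the generalized eigenfunctions of $\Delta+V$ on a surface with
a scattering metric, when $V$ is smooth up to the boundary and Morse on it.
The microlocal Morse decomposition and both the distributional and $L^2$
forms of asymptotic completeness are obtained at every non-critical energy.
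Test modules, Sternberg linearization and blow-ups are not needed, and all
minima, resonant or not, are treated by one argument.
\end{abstract}
\maketitle

\renewcommand{\theequation}{I.\arabic{equation}}
\renewcommand{\thelemma}{I.\arabic{lemma}}
\section*{Introduction}

Scattering by potentials on $\RR^n$ which are homogeneous of degree zero at
infinity was first studied by Herbst \cite{He}, who found that states escape
only along critical directions of the potential. Asymptotic completeness was
proved at high energy by Agmon, Cruz-Sampedro and Herbst \cite{ACH}, and for
larger sets of energies by Herbst and Skibsted \cite{HS1}, who also showed
that the unstable directions carry no $L^2$ states \cite{HS2}. Hassell,
Melrose and Vasy \cite{HMV1} described all the tempered eigenfunctions, on any
surface with a scattering metric. A minimum of the potential at infinity
contributes a function on a line, and a maximum contributes a power series
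which the $L^2$ theory does not detect. Their sequel \cite{HMV2} treats all
dimensions by means of microlocal normal forms. These two papers contain the
only proofs of the full result known to us. Our purpose is to give a simpler
proof of the theorem of \cite{HMV1}, assuming only standard properties of the
scattering calculus.

\

To state the theorem, let $X$ be a compact surface with boundary defining
function $x$ and scattering metric $g=x^{-4}dx^2+x^{-2}h,$ where $h$ is a
smooth symmetric 2-cotensor restricting to a metric on $\pa X.$ Let
$P=\Delta+V,$ where $V\in\mathcal C^\infty(X)$ is real and $V_0=V|_{\pa X}$ is
Morse. Fix an energy $\ev>\min V_0$ which is not a critical value of $V_0.$
(Below $\min V_0$ the operator $P-\ev$ is elliptic and all the spaces in the
theorems are trivial.) We write $\dCI$ for the smooth functions vanishing to
infinite order at $\pa X,$ $\CmI$ for the tempered distributions, and $\WF$
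for the scattering wavefront set.

Let $r=1/x,$ let $y$ restrict to arclength on $\pa X,$ and let $\nu$ and $\mu$
be the symbols of $D_r$ and $r^{-1}D_y.$ The characteristic variety is
\begin{equation*}
\Sigma=\{p=\ev\}\subset{}^{\mathrm{sc}}T^*_{\pa X}X,\qquad
p=\nu^2+\mu^2+V_0(y).
\end{equation*}
Its radial points are those where $\mu=V_0'(y)=0.$ They form two finite sets
$\RP_\pm,$ according to the sign of $\nu.$ We call $q\in\RP_+$ a minimum or a
maximum if it lies over one, and write $\Min_+$ for the set of minima. Let
\begin{equation*}
0<\nu_1<\dots<\nu_m
\end{equation*}
be the values of $\nu$ on $\RP_+,$ and let $\RP_k=\RP_+\cap\{\nu=\nu_k\}.$

The space $\Epp$ of $L^2$ solutions of $(P-\ev)u=0$ is a finite-dimensional
subspace of $\dCI,$ and the limits $R(\ev\pm i0)$ of the resolvent exist on
its orthocomplement. Both facts are proved in \S\ref{S.LAP}. The spaces of
tempered, smooth and finite-flux eigenfunctions are
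\begin{align*}
E^{-\infty}&=\{u\in\CmI;\ (P-\ev)u=0,\ u\perp\Epp\},\\
E^{\infty}&=\big(R(\ev+i0)-R(\ev-i0)\big)(\dCI\ominus\Epp),\\
E^0&=\{u\in E^{-\infty};\ u\text{ is microlocally in }x^{-1/2}L^2
\text{ on }\{\nu=0\}\}.
\end{align*}
They are paired by
\begin{equation}\label{I.B}
B(u,w)=i\langle(P-\ev)Au,w\rangle,
\end{equation}
where $A$ is a scattering pseudodifferential operator, compactly
microsupported in $\{\nu>-\nu_1/2\}$ and microlocally the identity near
$\Sigma\cap\{\nu\ge\nu_1/2\}.$ Identifications with dual spaces will be
conjugate linear.

For $q\in\RP_+,$ consider the $u\in\CmI$ such that $q\notin\WF((P-\ev)u)$ and
$\pm(\nu-\nu(q))\ge0$ on $\WF(u)$ near $q.$ Their quotient by those with
$q\notin\WF(u)$ is the space $\Emic\pm(q)$ of outgoing ($+$), or incoming
($-$), microlocal eigenfunctions. We refer to its elements as germs. Finally,
for $1\le k\le m$ set
\begin{align*}
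E^\infty_k&=\{u\in E^\infty;\ \WF(u)\cap\{0<\nu<\nu_k\}=\emptyset\},&
E^\infty_{m+1}&=0,\\
E^{-\infty}_k&=\{u\in E^{-\infty};\ \WF(u)\subset\{\nu\le\nu_k\}\},&
E^{-\infty}_0&=0.
\end{align*}
Then $E^\infty_1=E^\infty$ and $E^{-\infty}_m=E^{-\infty}.$

\begin{thm}[Microlocal Morse decomposition]\label{T.Morse}\
\begin{enumerate}
\item[(i)] The asymptotic expansion at $q\in\RP_+$ gives an isomorphism
$M_+(q)$ from $\Emic+(q)$ onto $\cS(\RR)$ if $q$ is a minimum, and onto
$\CC[[x]]$ if $q$ is a maximum.
\item[(ii)] For each $k,$ passage to germs gives an exact sequence of
Fr\'echet spaces
\begin{equation}\label{I.seq}
0\longrightarrow E^\infty_{k+1}\longrightarrow E^\infty_k\longrightarrow
\bigoplus_{q\in\RP_k}\Emic+(q)\longrightarrow0.
\end{equation}
An outgoing germ at a minimum $q$ is the germ of exactly one $u\in E^\infty$
with $\WF(u)\cap\{\nu>0\}\subset\{q\}.$
\item[(iii)] The pairing $B$ identifies $E^{-\infty}$ with the dual of
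$E^\infty.$ Its localization at $q$ identifies $\Emic-(q)$ with the dual of
$\Emic+(q),$ hence with $\cS'(\RR)$ at a minimum and with $\CC[x]$ at a
maximum. For each $k,$ passage to germs gives the dual exact sequence
\begin{equation}\label{I.dual}
0\longrightarrow E^{-\infty}_{k-1}\longrightarrow E^{-\infty}_k
\longrightarrow\bigoplus_{q\in\RP_k}\Emic-(q)\longrightarrow0.
\end{equation}
\end{enumerate}
\end{thm}

If $\pa X$ is connected and $V_0$ is perfect Morse, this is the statement in
the introduction of \cite{HMV1}. For $\ev<\max V_0$ we have $m=1,$ so
$E^\infty\simeq\cS(\RR)$ and $E^{-\infty}\simeq\cS'(\RR).$ For $\ev>\max V_0$
we have $m=2,$ and the sequences become
\begin{equation*}
0\to\cS(\RR)\to E^\infty\to\CC[[x]]\to0,\qquad
0\to\CC[x]\to E^{-\infty}\to\cS'(\RR)\to0.
\end{equation*}

Let $E^\infty_{\Min}$ be the span of the eigenfunctions attached to the minima
in (ii). The maps $M_+(q)$ combine to an isomorphism
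$M_+:E^\infty_{\Min}\to\bigoplus_{q\in\Min_+}\cS(\RR).$

\begin{thm}[Asymptotic completeness at energy $\ev$]\label{T.AC}
With the inner product $B,$ the space $E^0$ is a Hilbert space in which
$E^\infty_{\Min}$ is dense, and $M_+$ extends to a unitary operator
\begin{equation*}
E^0\longrightarrow\bigoplus_{q\in\Min_+}L^2\big(\RR;2\nu(q)\,dY\big).
\end{equation*}
\end{thm}

\noindent The version integrated over $\ev$ is Corollary~\ref{C.AC}.

Three things shorten the proof. The first concerns iterative regularity at a
radial point, which is obtained in \cite{HMV1} from test modules, with a
weighted sum of commutators at each order. We use instead a class of systems
which is preserved when the relevant operators are applied to the unknown.
Membership of the class depends only on the eigenvalues of a matrix, so one
estimate serves for all orders and Jordan blocks cause no difficulty. Secondly,
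this allows a polynomial phase to be used at a minimum. The four cases of
\cite{HMV1} (centre, Hessian threshold, resonant sink and non-resonant sink)
then lead to a single evolution equation, which is solved by a Neumann series.
Thirdly, the density in Theorem~\ref{T.AC} is proved by orthogonality, with no
approximation of eigenfunctions. The outgoing waves at a maximum are too small
to pair with an element of $E^0.$

No result of \cite{HMV1} or \cite{HMV2} is assumed, but several of their ideas
are kept. These are the pairing $B,$ the formula \eqref{E.repr}, the scalings
at the radial points, regularity under operators adapted to those scalings, and
the removal of radial points by raising the potential. Sections
\ref{S.Prop} and~\ref{S.LAP} follow the radial point method of Melrose
\cite{Me}, in the form given by Vasy \cite{Va}, and the uniqueness argument goes
back to Isozaki \cite{Is}. Vector-valued commutator estimates for iterative
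regularity appear in \cite{HV}. Applying a radial point estimate, with
unchanged threshold, to the system satisfied by the derivatives of a solution
is a device used for wave equations by Hintz, for example in \cite{Hi}. We do
not compute the index sets of the lower order terms in the expansions, which
are found in \cite{HMV1} but do not enter the theorems.

The classical flow is examined in \S\ref{S.Class}. The commutator estimate is
proved in \S\ref{S.Prop}. It is applied globally in \S\ref{S.LAP} and at a
radial point in \S\ref{S.Reg}. Part (i) of Theorem~\ref{T.Morse} is proved in
\S\ref{S.Min} and \S\ref{S.Max}, and part (ii) in \S\ref{S.Morse}. Part (iii)
and Theorem~\ref{T.AC} occupy the last section.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\thelemma}{\thesection.\arabic{lemma}}

\section{Classical problem}\label{S.Class}

Extend $r$ to a smooth positive function on the interior of $X.$ Let $\sg$ be
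the determinant of $g$ in the coordinates $(r,y).$ From the form of the metric,
\begin{equation}\label{E.P}
\sg^{1/4}P\sg^{-1/4}=D_r^2+r^{-2}D_y^2+V_0(y)+r^{-1}P_1,
\end{equation}
where $P_1$ is a polynomial of degree two in $D_r$ and $r^{-1}D_y$ with
coefficients smooth in $(x,y).$ Since $g^{rr}=1+O(x^2),$ the boundary symbol of
$P_1$ equals $\pa_xV$ where $\mu=0.$ The Hamilton vector field of $p$ is given by
\begin{equation}\label{E.W}
rH_p=2\nu\,r\pa_r+W,\qquad
W=2\mu\pa_y+2\mu^2\pa_\nu-(V_0'+2\nu\mu)\pa_\mu.
\end{equation}
Thus $Wp=0,$ $W\nu=2\mu^2\ge0,$ and the zeros of $W$ on $\Sigma$ are the radial
points.

\begin{lemma}\label{L.flow}
On a non-constant orbit of $W$ in $\Sigma$ the function $\nu$ is strictly
increasing, and the orbit tends to a radial point at each end.
\end{lemma}

\begin{proof}
If $\mu$ vanishes along an arc of an orbit then so does $V_0',$ and the orbit is
constant. The limit set at either end is connected and invariant, and $\nu$ is
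constant on it. It is therefore a connected set of radial points.
\end{proof}

In particular an orbit which meets $\{\nu<\nu_1\}$ comes from $\RP_-,$ and one
which meets $\{|\nu|<\nu_1\}$ crosses $\{\nu=0\}.$

Now fix $q\in\RP_+,$ lying over $y=0,$ and write $\nu_q=\nu(q).$ The
linearization of $W|_\Sigma$ at $q$ has eigenvalues $-2\nu_q\varrho,$ where
$\varrho^2-\varrho+V_0''(0)/(2\nu_q^2)=0.$ Let $\rho$ be the smaller of the real
parts of the two roots. At a maximum $\rho<0.$ At a minimum $0<\rho\le\frac12,$
and we let $N\ge2$ be the least integer with $N\rho\ge1.$

\begin{lemma}\label{L.phase}
There is a smooth real function $\Phi(y)=\nu_q(1-\rho y^2/2)+O(y^3)$ for which
\begin{equation*}
e=\Phi^2+(\Phi')^2+V_0-\ev
\end{equation*}
vanishes near $0$ if $q$ is a maximum, and equals $e_Ny^N+O(y^{N+1})$ if $q$ is
a minimum. If $N=2$ then $e_2\ge0.$
\end{lemma}

\begin{proof}
At a maximum, $q$ is a saddle. Its unstable manifold is a smooth curve tangent
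to $\mu=-\nu_q\rho y,$ so along it $\nu=\Phi(y)$ for some smooth $\Phi.$ By
invariance $2\mu^2=W\nu=2\mu\Phi',$ so $\mu=\Phi'$ on the curve, and then
$p=\ev$ gives $e=0.$

At a minimum, begin with $\Phi=\nu_q(1-\rho y^2/2).$ The coefficient of $y^2$ in
$e$ is $\nu_q^2(\rho^2-\rho)+V_0''(0)/2.$ It is non-negative if $\rho=\frac12$
and zero otherwise. Adding $cy^j$ to $\Phi,$ with $j\ge3,$ changes $e$ by
$2\nu_q(1-j\rho)cy^j+O(y^{j+1}).$ So the terms of degree $3\le j<N$ can be
removed in turn. We take the polynomial $\Phi$ which this produces.
\end{proof}

Put $\xi=\mu-\Phi'(y).$ At a maximum let $z_1=r\xi.$ At a minimum let
\begin{equation*}
z_1=r^\rho y,\qquad z_2=r^{1-\rho}\xi,\qquad\text{and, if }N\ge3,\quad
z_3=r^{1-\rho}y^{N-1}.
\end{equation*}

\begin{lemma}\label{L.gen}
On $\{p=\ev\}$ near $q$ we have $rH_pz_j=\sum_kc_{jk}z_k,$ where the $c_{jk}$
are symbols of order zero and the eigenvalues of the matrix $c(q)$ have
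non-positive real part.
\end{lemma}

\begin{proof}
By \eqref{E.W} and the definition of $e,$
\begin{equation*}
W\xi=-e'-2(\Phi+\Phi'')\xi-2\mu(\nu-\Phi),
\end{equation*}
and on $\Sigma$ we have $(\nu+\Phi)(\nu-\Phi)=-e-(\mu+\Phi')\xi.$ Writing $o$
for smooth functions vanishing at $q,$ we obtain
\begin{equation*}
Wy=(-2\nu_q\rho+o)y+2\xi,\qquad
W\xi=(-2\nu_q(1-\rho)+o)\xi-(Ne_N+o)y^{N-1},
\end{equation*}
where the last term is absent at a maximum. Also
$rH_pr^\sigma=2\nu\sigma r^\sigma.$ Hence $c(q)$ is
\begin{equation*}
\big(2\nu_q\rho\big),\qquad
\begin{pmatrix}0&2\\-2e_2&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&0\\0&0&-Ne_N\\0&0&2\nu_q(1-N\rho)\end{pmatrix}
\end{equation*}
at a maximum, at a minimum with $N=2,$ and at a minimum with $N\ge3$
respectively. In the last case we have used that $c_{12}=2r^{2\rho-1}$ and
$c_{32}=2(N-1)y^{N-2}$ vanish at $q.$
\end{proof}

\section{Propagation of singularities}\label{S.Prop}

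Let $\Psi^l$ denote the scattering pseudodifferential operators, of any
differential order, whose symbols are $O(r^l).$ We allow expansions in real
powers of $r,$ and boundedness of families refers to the symbol estimates. Then
$[\Psi^l,\Psi^{l'}]\subset\Psi^{l+l'-1},$ and $i[P,\cdot]$ acts on principal
symbols as $H_p.$ Put $L^2_s=r^{-s}L^2,$ with norm $\|\cdot\|_s,$ and let
$\|\cdot\|_*$ be this norm for any fixed, very negative, index. We say that $u$
is $L^2_s$ on a set if $Qu\in L^2_s$ for some $Q\in\Psi^0$ elliptic there. The
operators $Q,Q_0,Q_1$ below are in $\Psi^0$ and have compact microsupport in
${}^{\mathrm{sc}}T^*_{\pa X}X.$ Each estimate includes the assertion that its
left side is finite if its right side is.

We consider systems
\begin{equation}\label{E.sys}
i(P-\ev-\zeta)u=r^{-1}Cu+f,\qquad\im\zeta\ge0,\quad|\zeta|\text{ small},
\end{equation}
where $u$ is a column of distributions and $C$ is a matrix with entries in
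$\Psi^0.$ Besides the symbol calculus and elliptic regularity, we take two facts
from \cite{Me} and \cite[\S\S5.3--5.4]{Va}.

\emph{Sharp G\aa rding inequality.} If $K$ ranges over a bounded set of matrices
in $\Psi^{2s}$ with non-negative principal symbols, microsupported in a compact
subset of the elliptic set of $Q_1,$ then
$-\re\langle Ku,u\rangle\lesssim\|Q_1u\|_{s-1/2}^2+\|u\|_*^2.$

\emph{Real principal type propagation.} Suppose that $Q_1$ is elliptic on
$\WF'(Q),$ and that each backward orbit from $\WF'(Q)\cap\Sigma$ reaches the
elliptic set of $Q_0$ without leaving that of $Q_1.$ Then solutions of
\eqref{E.sys} satisfy, uniformly in $\zeta,$
\begin{equation}\label{E.prop}
\|Qu\|_s\lesssim\|Q_0u\|_s+\|Q_1f\|_{s+1}+\|u\|_*.
\end{equation}
When $\zeta=0$ the same holds with forward orbits.

The next lemma is the only estimate we need at radial points. In it, $\re C$
means the Hermitian part of the boundary symbol of $C.$ Here and later
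$\phi_R=\phi(r/R),$ where $\phi\in\mathcal C_c^\infty(\RR)$ is real and equals
$1$ near $0.$

\begin{lemma}\label{L.comm}
Let $0\le\chi\in\mathcal C_c^\infty({}^{\mathrm{sc}}T^*_{\pa X}X)$ and
$s_0\le s,$ and suppose that
\begin{equation}\label{E.sign}
(2\sigma+1)\nu+\re C<0\quad\text{on }\supp\chi,\text{ for }\sigma\in[s_0,s].
\end{equation}
Let $\WF'(Q)\subset\{\chi>0\},$ let $Q_1$ be elliptic on $\supp\chi,$ and let
$Q_0$ be elliptic on the closure of $\{W\chi>0\}.$ If $u$ solves \eqref{E.sys}
and is $L^2_{s_0}$ on $\supp\chi$ then, uniformly in $\zeta,$
\begin{equation*}
\|Qu\|_s\lesssim\|Q_0u\|_s+\|Q_1f\|_{s+1}+\|Q_1u\|_{s-1/2}+\|u\|_*.
\end{equation*}
\end{lemma}

\begin{proof}
For $0<\delta\le1$ let $A_\delta$ be a quantization of
$r^{s+1/2}(1+\delta r)^{s_0-s}\chi,$ cut off to large $r.$ Set
$K=i[P,A_\delta^*A_\delta]+2\re(A_\delta^*A_\delta r^{-1}C).$ The equation gives
\begin{equation*}
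-\langle Ku,u\rangle+2\im\zeta\,\|A_\delta u\|^2
=2\re\langle A_\delta f,A_\delta u\rangle.
\end{equation*}
To justify the integration by parts, replace $u$ by $\phi_Ru$ and let
$R\to\infty.$ This is permitted because $A_\delta\in\Psi^{s_0+1/2},$ while on
$\supp\chi$ the distribution $u$ is $L^2_{s_0},$ and even $L^2_{s+1}$ by
ellipticity if $\im\zeta>0.$ The principal symbol of $K$ is
\begin{equation*}
2r^{2s}(1+\delta r)^{2(s_0-s)}
\Big(\chi W\chi+\big((2\sigma+1)\nu+\re C\big)\chi^2\Big),\qquad
\sigma=s-(s-s_0)\frac{\delta r}{1+\delta r}.
\end{equation*}
By \eqref{E.sign} and the sharp G\aa rding inequality, uniformly in $\delta,$
\begin{equation*}
\|A_\delta u\|_{-1/2}^2\lesssim\|A_\delta f\|_{1/2}\|A_\delta u\|_{-1/2}
+\|Q_0u\|_s^2+\|Q_1u\|_{s-1/2}^2+\|u\|_*^2.
\end{equation*}
Absorb the factor $\|A_\delta u\|_{-1/2}$ into the left side and let
$\delta\to0.$
\end{proof}

\section{Limiting absorption principle}\label{S.LAP}

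We apply Lemma~\ref{L.comm} with $C=0$ and $\chi_\pm=\psi_\pm(\nu)\psi_0(p).$
Here $\psi_0$ is a cutoff to a small neighbourhood of $\ev,$ and $\psi_\pm$ is
monotone, supported in $\{\pm\nu>0\}$ and equal to $1$ near
$\{\pm\nu\ge\nu_1\}.$ Note that $W\chi_-\le0$ everywhere, and that $W\chi_+$ is
supported in $\{0<\nu<\nu_1\}.$

\begin{prop}\label{P.unique}
If $u\in\CmI$ satisfies $(P-\ev)u=0$ and is $L^2_s$ on $\RP_-$ for some
$s>-1/2,$ then $u\in\dCI.$
\end{prop}

\begin{proof}
By \eqref{E.prop}, $u$ is $L^2_s$ on $\{\nu<\nu_1\}.$ Lemma~\ref{L.comm} with
$\chi_-$ shows that it is $L^2_{s+1/2}$ on $\RP_-.$ Repeating these two steps
gives $\WF(u)\subset\Sigma\cap\{\nu\ge\nu_1\}.$

Suppose now that $u\in L^2_{\sigma-1/2}.$ Let $\theta(r)$ be real, equal to
$r^\sigma(1+\delta r)^{-1/2}$ for large $r$ and supported near $\pa X.$ By
Green's formula $\im\int_{r=R}\bar u\,\pa_nu=0$ for all large $R.$ Hence
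$\re\langle\theta^2Du,u\rangle=0,$ where $D=-i\nabla r\cdot\nabla.$ The boundary
symbol of $D$ is $\nu,$ which exceeds $\nu_1/2$ near $\WF(u).$ So the sharp
G\aa rding inequality bounds $\|\theta u\|$ uniformly as $\delta\to0,$ and
$u\in L^2_\sigma.$ By induction $u\in L^2_\sigma$ for every $\sigma.$
\end{proof}

Thus $\Epp\subset\dCI.$ By the closed graph theorem its $L^2$ unit ball is
bounded in $\dCI,$ hence compact, so $\dim\Epp<\infty.$ Let $\Pi$ be the
orthogonal projection onto $\Epp$ and set
\begin{equation*}
L=P+\Pi-\ev.
\end{equation*}
The term $\Pi$ is microlocally negligible. If $Lu=0,$ pairing with $\Epp$ shows
that $\Pi u=0.$ So the null space of $L$ in $\CmI$ is $E^{-\infty},$ and by
Proposition~\ref{P.unique} no non-zero element of it is $L^2_s$ on $\RP_-$ with
$s>-1/2.$

\begin{prop}\label{P.LAP}
Let $l<-1/2<s,$ let $Q$ be elliptic on $\Sigma\cap\{\nu\le-\nu_1\},$ and suppose
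that $[f]=\|f\|_{l+1}+\|Qf\|_{s+1}$ is finite. There is $Q_0,$ elliptic on
$\RP_-$ and independent of $f,$ such that $u=(L-\zeta)^{-1}f$ satisfies
\begin{equation}\label{E.LAP}
\|u\|_l+\|Q_0u\|_s\lesssim[f]
\end{equation}
for small $\zeta$ with $\im\zeta>0.$ As $\zeta\to0,$ $u$ converges in
$L^2_{l'}$ for every $l'<l.$ The limit $R_+f$ also satisfies \eqref{E.LAP}, and
is the only solution of $Lu=f$ which is $L^2_{s'}$ on $\RP_-$ for some
$s'>-1/2.$
\end{prop}

\begin{proof}
Choose $b<\nu_1$ positive so that $Q$ is elliptic on $\Sigma\cap\{\nu\le-b\}.$
We may take $\chi_-$ supported in $\{\nu<-b\}$ and in the elliptic set of $Q.$
Let $Q_1$ be elliptic on $\supp\chi_-$ and microsupported in the same two sets.
Let $Q_0$ be elliptic on $\RP_-$ and microsupported in $\{\chi_->0\}.$ Since
$L-\zeta$ is elliptic, the norms below are finite. Lemma~\ref{L.comm} with
$s_0=s,$ and \eqref{E.prop}, give
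\begin{equation*}
\|Q_0u\|_s\lesssim[f]+\|Q_1u\|_{s-1/2}+\|u\|_*,\qquad
\|Q_1u\|_s\lesssim[f]+\|Q_0u\|_s+\|u\|_*.
\end{equation*}
By interpolation $\|Q_1u\|_{s-1/2}\le\ep\|Q_1u\|_s+C_\ep\|u\|_*,$ so this term
can be absorbed.

Next, \eqref{E.prop} controls $u$ in $L^2_l$ on compact subsets of
$\{\nu<\nu_1\}.$ Lemma~\ref{L.comm} with $\chi_+$ controls it on the rest of
$\Sigma,$ with an error $\|u\|_{l-1/2}$ which is absorbed in the same way. With
ellipticity off $\Sigma$ we arrive at
\begin{equation*}
\|u\|_l+\|Pu\|_l+\|Q_0u\|_s\lesssim[f]+\|u\|_*.
\end{equation*}
A set on which the left side is bounded is precompact in $L^2_{l'}.$ If
\eqref{E.LAP} failed there would be a sequence with $\zeta_j\to0,$
$\|u_j\|_*=1$ and $[f_j]\to0.$ A subsequence would converge to a non-zero
solution of $Lu=0$ which is $L^2_s$ on $\RP_-,$ and we have seen that none
exists. The same fact gives the uniqueness, and convergence follows from
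uniqueness and precompactness.
\end{proof}

Complex conjugation, which reverses the sign of $\nu,$ gives $R_-.$ Both
operators map $L^2_s$ to $L^2_{-s}$ for $s>1/2,$ and on the orthocomplement of
$\Epp$ they equal $R(\ev\pm i0).$ By \eqref{E.LAP} and \eqref{E.prop}, for
$-\nu_1<c\le\nu_1,$
\begin{equation}\label{E.WF}
\WF(f)\subset\Sigma\cap\{\pm\nu\ge c\}\ \Longrightarrow\
\WF(R_\pm f)\subset\Sigma\cap\{\pm\nu\ge c\}.
\end{equation}

Put $S=R_+-R_-.$ Since $S\Pi=0$ we have $E^\infty=S\dCI.$ If $w\in E^{-\infty},$
uniqueness gives $Aw=R_+LAw$ and $(\Id-A)w=-R_-LAw,$ so
\begin{equation}\label{E.repr}
w=S(LAw).
\end{equation}
Define the space of outgoing waves
\begin{equation*}
\cN=\{v\in\CmI;\ Lv\in\dCI,\ \WF(v)\subset\{\nu\ge\nu_1\}\}/\dCI.
\end{equation*}
If $f\in\dCI$ and $Sf=0,$ then $R_+f=R_-f$ has empty wavefront set by
\eqref{E.WF}, so $f\in L\dCI.$ Conversely $R_\pm Lv=v$ for $v\in\dCI.$ Hence
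$L\dCI$ is the null space of $S$ in $\dCI,$ and is closed. We therefore have
isomorphisms
\begin{equation}\label{E.iso}
E^\infty\simeq\dCI/L\dCI\simeq\cN,\qquad
Sf\leftrightarrow f\leftrightarrow R_+f,
\end{equation}
which give these spaces their Fr\'echet topology. The wave $R_+f$ equals $ASf$
modulo $\dCI,$ and agrees microlocally with $Sf$ in $\{\nu>0\}.$ So $E^\infty_k$
corresponds to
\begin{equation*}
\cN_k=\{v\in\cN;\ \WF(v)\subset\{\nu\ge\nu_k\}\},\qquad\cN_{m+1}=0.
\end{equation*}

Finally, suppose that $v$ and $w$ have compact wavefront sets in
${}^{\mathrm{sc}}T^*_{\pa X}X,$ and that
$\WF(Lv)\cap\WF(w)=\WF(v)\cap\WF(Lw)=\emptyset.$ Their flux is
\begin{equation}\label{E.J}
J(v,w)=i\big(\langle Lv,w\rangle-\langle v,Lw\rangle\big)
=\lim_{R\to\infty}i\langle[\phi_R,\Delta]v,w\rangle.
\end{equation}
The last expression does not involve $V.$ The commutator in it tends to zero in
$\Psi^{-1+\ep}$ for every $\ep>0.$ Consequently
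\begin{equation}\label{E.J0}
\parbox{0.82\textwidth}{$J(v,w)=0$ if, at each point of $\WF(v)\cap\WF(w),$
$v$ is $L^2_s$ and $w$ is $L^2_{s'}$ for some $s,s'$ with $s+s'>-1.$}
\end{equation}
For $f\in\dCI$ and $w\in E^{-\infty},$ the definition \eqref{I.B} reads
\begin{equation}\label{E.BJ}
B(Sf,w)=J(R_+f,w)=i\langle f,w\rangle.
\end{equation}
The dual of $\dCI/L\dCI$ is the null space of $L$ in $\CmI.$ So $B$ identifies
$E^{-\infty}$ with the dual of $E^\infty,$ which is the first assertion of
Theorem~\ref{T.Morse}(iii).

\section{Microlocal eigenfunctions and iterative regularity}\label{S.Reg}

Let $u$ represent a germ in $\Emic\pm(q).$ Near $q$ its wavefront set is
invariant under the flow, and $\nu$ increases strictly along non-constant orbits.
Therefore, near $q,$
\begin{equation}\label{E.strict}
\WF(u)\setminus\{q\}\subset\{\pm(\nu-\nu_q)>0\}.
\end{equation}
If $Q$ is microlocally the identity near $q$ and has small microsupport, then
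$Qu$ represents the same germ and
\begin{equation}\label{E.cut}
\WF(Qu)\subset\Sigma\cap\big(\{q\}\cup\{\pm(\nu-\nu_q)>0\}\big),\qquad
\WF(LQu)\subset\Sigma\cap\{\pm(\nu-\nu_q)>0\}.
\end{equation}

For the rest of this section $u$ is outgoing. At a minimum, $\nu<\nu_q$ on
$\Sigma\setminus\{q\}$ near $q,$ so $\WF(Qu)\subset\{q\}$ and $LQu\in\dCI.$ In
general, take a small ball about $q.$ By \eqref{E.strict} there is $\eta>0$ such
that $\nu>\nu_q+\eta$ on the part of $\WF(u)$ in its boundary. Let $O$ be the
intersection of the ball with $\{\nu<\nu_q+\eta\}.$ Then every backward orbit
from $\WF(u)\cap O$ stays in $O$ and tends to $q.$

\begin{prop}\label{P.reg}
Let $Z_j\in\Psi^1$ have, near $q,$ the principal symbols $z_j$ of
Lemma~\ref{L.gen}. Any product of the $Z_j$ and elements of $\Psi^0$ maps $u$ to
a distribution which is $L^2_s$ on $O$ for every $s<-1/2.$
\end{prop}

\begin{proof}
Put $\cP=ir(P-\ev).$ Call a column of distributions $\bu$ \emph{admissible} if
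$\WF(\bu)\subset\WF(u)$ and $\cP\bu=C\bu$ microlocally on $O,$ for some matrix
$C$ over $\Psi^0$ such that the eigenvalues of $C(q)$ have non-positive real
part. Thus $u$ is admissible, with $C=0.$ We prove two claims.

\emph{An admissible $\bu$ is $L^2_s$ on $O$ for every $s<-1/2.$} After a constant
change of basis, $C(q)$ is triangular with off-diagonal entries as small as we
please. Then \eqref{E.sign} holds near $q$ for all $\sigma\le s.$ Suppose that
$\bu$ is $L^2_{\sigma-1/2}$ at $q,$ with $\sigma\le s,$ as is the case for very
negative $\sigma.$ Take $\chi=\chi_0\psi(\nu),$ where $\chi_0\ge0$ equals $1$
near $q$ and has small support, and $\psi\ge0$ is non-increasing and equals $1$
near $\nu_q.$ By \eqref{E.strict} we can choose $\psi$ so that
$\supp\psi(\nu)\cap\supp d\chi_0$ does not meet $\WF(u).$ This set contains
$\{W\chi>0\}.$ So Lemma~\ref{L.comm} shows that $\bu$ is $L^2_\sigma$ at $q.$ In
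finitely many steps we reach $\sigma=s,$ and \eqref{E.prop} extends the
conclusion to $O.$

\emph{If $\bu$ is admissible, so is $(\bu,Z_1\bu,Z_2\bu,\dots).$} By
Lemma~\ref{L.gen}, the principal symbol of $[\cP,Z_j]$ differs from
$\sum_kc_{jk}z_k$ by $r(p-\ev)$ times a symbol of order zero. Hence on $O,$
\begin{equation*}
[\cP,Z_j]=\sum_kC_{jk}Z_k+B_j\cP+B_j',\qquad C_{jk},B_j,B_j'\in\Psi^0,
\end{equation*}
where $C_{jk}$ has symbol $c_{jk}.$ It follows that
\begin{equation*}
\cP Z_j\bu=CZ_j\bu+\sum_kC_{jk}Z_k\bu+\big([Z_j,C]+B_jC+B_j'\big)\bu,
\end{equation*}
and the last coefficient is in $\Psi^0.$ The enlarged column thus solves a block
triangular system whose diagonal blocks at $q$ are $C(q)$ and
$\Id\otimes C(q)+c(q)\otimes\Id.$ Each eigenvalue of the second block is the sum
of an eigenvalue of $C(q)$ and one of $c(q),$ so its real part is non-positive.

By the second claim, every product of the $Z_j$ applied to $u$ is a component of
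an admissible column, and the first claim applies to it. Factors from $\Psi^0$
can be moved to the left, since $[Z_j,\Psi^0]\subset\Psi^0.$
\end{proof}

Now write $u=\sg^{-1/4}e^{ir\Phi}v$ and $T=rD_r.$ By \eqref{E.P}, the operator
$r(P-\ev)$ acts on $v$ as
\begin{equation}\label{E.conj}
\cL=(2\Phi+D_r)T+2\Phi'D_y-i\Phi''+r^{-1}D_y^2+r\,e(y)+P_2.
\end{equation}
Here $P_2$ has the same form as $P_1,$ and its zeroth order coefficient at
$x=y=0$ is the real number $V_1=\pa_xV(0,0).$ Operators written for $v$ act on
$u$ by conjugation, and then $D_r$ and $r^{-1}D_y$ have symbols $\nu-\Phi$ and
$\xi.$ So among the $Z_j$ we may include the elements of
\begin{equation*}
\cZ=\{r^\rho y,\ r^{-\rho}D_y\}\ \text{ at a minimum},\qquad
\cZ=\{D_y\}\ \text{ at a maximum}.
\end{equation*}

\begin{cor}\label{C.reg}
Suppose also that $\WF(u)\subset\Sigma\cap\{\nu\ge\nu_q\}.$ Then in some sector
$\{|y|\le y_0,\ r\ge r_0\}$ the function $\cL v$ and its derivatives decrease
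rapidly, and every product of $T$ and elements of $\cZ$ maps $v$ into
$r^{1/2+\ep}L^2(dr\,dy)$ for all $\ep>0.$
\end{cor}

\begin{proof}
In \eqref{E.conj} the factor $2\Phi+D_r$ is elliptic on $O.$ Each of the other
terms is a product of elements of $\Psi^0$ and $\cZ.$ At a maximum this is clear
as $e=0.$ At a minimum,
\begin{equation*}
\Phi'D_y=\frac{\Phi'}{y}Z_1Z_2,\qquad r^{-1}D_y^2=r^{2\rho-1}Z_2^2,\qquad
re=\frac{e}{y^N}\,r^{1-N\rho}Z_1^N.
\end{equation*}
So on $O,$ $Tv$ is a sum of such products applied to $v.$ Moreover
$[T,\Psi^0]\subset\Psi^0,$ and $[T,Z]$ is a multiple of $Z$ for $Z\in\cZ.$ In any
product we can therefore move a factor $T$ to the right and eliminate it. By
induction on the number of such factors, the conclusion of
Proposition~\ref{P.reg} holds for products containing $T.$ Finally, the part of
$\Sigma\cap\{\nu\ge\nu_q\}$ over $|y|\le y_0$ shrinks to $q$ as $y_0\to0,$ so it
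lies in $O$ for small $y_0.$
\end{proof}

\section{Outgoing eigenfunctions at a minimum}\label{S.Min}

Let $q$ be a minimum. Put $t=\log r$ and $Y=r^\rho y,$ and write
\begin{equation}\label{E.ansatz}
u=\sg^{-1/4}e^{ir\Phi(y)}r^{\rho/2}\,w(t,Y).
\end{equation}
Let $\cF_\gamma$ be the space of smooth functions on $[t_0,\infty)\times\RR$ such
that
\begin{equation*}
\sup_Y|Y^a\pa_Y^b\pa_t^cw|=O(e^{(\gamma+\ep)t})\quad
\text{for all }a,b,c\text{ and all }\ep>0.
\end{equation*}
The space $\cF_{-\infty}=\bigcap_\gamma\cF_\gamma$ corresponds to $u\in\dCI.$ A
cutoff to $|y|<y_0$ changes an element of $\cF_\gamma$ only by an element of
$\cF_{-\infty},$ so we suppress such cutoffs. By Borel's lemma, a series with
terms in $\cF_{\gamma_j},$ $\gamma_j\to-\infty,$ has an asymptotic sum.

Define a self-adjoint operator on $L^2(\RR_Y)$ by
\begin{equation*}
2\nu_q\sH=V_1+\begin{cases}
D_Y^2+e_2Y^2&\text{if }\rho=1/2,\\
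e_NY^N&\text{if }\rho=1/N,\ N\ge3,\\
0&\text{otherwise.}\end{cases}
\end{equation*}
Up to a constant, $\sH$ is a harmonic oscillator, a free Hamiltonian or a
polynomial. In each case the unitary group $e^{-it\sH}$ preserves $\cS(\RR),$
with bounds that are polynomial in $t$ in every seminorm. Nothing else about
$\sH$ will be used.

\begin{prop}\label{P.min}
The outgoing germs at $q$ are exactly those of the functions \eqref{E.ansatz}
with $w\in\cF_0$ and $Lu\in\dCI.$ For these the limit
\begin{equation}\label{E.Mmin}
M_+(q)u=\lim_{t\to\infty}e^{it\sH}w(t,\cdot)
\end{equation}
exists in $\cS(\RR)$ and defines an isomorphism $\Emic+(q)\to\cS(\RR).$ Moreover
$w-e^{-it\sH}M_+(q)u\in\cF_{-\delta}$ for some $\delta>0,$ and
\begin{equation}\label{E.flux}
J(u,u)=2\nu_q\|M_+(q)u\|_{L^2(\RR)}^2.
\end{equation}
\end{prop}

\begin{proof}
A germ has a representative with $\WF(u)\subset\{q\}$ and $Lu\in\dCI.$ We have
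$\cZ=\{Y,D_Y\},$ $T=D_t+\rho YD_Y$ and $r^{-1}|v|^2\,dr\,dy=|w|^2\,dt\,dY.$ So
Corollary~\ref{C.reg} and the Sobolev inequality give $w\in\cF_0.$ Conversely,
if $w\in\cF_0$ then each application of $y,$ $D_r$ or $r^{-1}D_y$ to $v$ gains a
factor $r^{-\rho}.$ By ellipticity, $\WF(u)\subset\{q\}.$

Insert $y=e^{-\rho t}Y$ in \eqref{E.conj}. The leading multiples of $YD_Y$ in
$2\Phi T$ and $2\Phi'D_y$ cancel, and $-i\Phi''(0)$ is cancelled by conjugating
with $r^{\rho/2}.$ The terms $r^{-1}D_y^2=e^{(2\rho-1)t}D_Y^2$ and
$re=e^{(1-N\rho)t}Y^N(e_N+O(y))$ either decay or contribute to $\sH.$ Hence
\begin{equation*}
r^{-\rho/2}\cL\,r^{\rho/2}=2\nu_q(D_t+\sH+\cE),\qquad
\cE:\cF_\gamma\to\cF_{\gamma-\delta}\ \text{ for all }\gamma,
\end{equation*}
where $\delta$ is the least positive number among $\rho,$ $1-2\rho$ and
$N\rho-1.$ For every $\gamma<0$ the operator
\begin{equation*}
\cR f(t)=-i\int_t^\infty e^{-i(t-t')\sH}f(t')\,dt'
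\end{equation*}
maps $\cF_\gamma$ to itself and is a right inverse of $D_t+\sH.$ Thus on $\cF_0,$
\begin{equation*}
D_t+\sH+\cE=(D_t+\sH)(\Id+\cR\cE).
\end{equation*}
Since $\cR\cE$ lowers the index by $\delta,$ the operator $\Id+\cR\cE$ is
invertible on $\cF_0/\cF_{-\infty},$ by asymptotic summation of the Neumann
series. The null space of $D_t+\sH$ in this quotient consists of the classes of
$e^{-it\sH}a,$ $a\in\cS(\RR),$ and by unitarity the class determines $a.$ So the
solutions are precisely
\begin{equation*}
w\sim\sum_{j\ge0}(-\cR\cE)^je^{-it\sH}a,\qquad a\in\cS(\RR),
\end{equation*}
and $a$ is the limit \eqref{E.Mmin}. Finally, by Green's formula,
\begin{equation*}
J(u,u)=\lim_{R\to\infty}2\im\int_{r=R}\bar u\,\pa_nu
=\lim_{t\to\infty}2\nu_q\|w(t,\cdot)\|^2=2\nu_q\|a\|^2.\qedhere
\end{equation*}
\end{proof}

\begin{rem}
If $1/\rho$ is not an integer, \eqref{E.Mmin} is the leading coefficient used in
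\cite{HMV1}. At a centre or a resonant sink the two differ by a factor
$e^{icY^N},$ $c\in\RR,$ which comes from the choice of phase. At the Hessian
threshold, where $\rho=\frac12$ and $e_2=0,$ the coefficient in \cite{HMV1} is a
rescaled Fourier transform of ours, as one sees by applying stationary phase to
$e^{-it\sH}a.$ These changes are unitary and preserve $\cS(\RR),$ so they do not
affect the theorems.
\end{rem}

\section{Outgoing eigenfunctions at a maximum}\label{S.Max}

Let $q$ be a maximum and put $\kappa=-\rho>0$ and $t=\log r.$ Since $e=0,$
\eqref{E.conj} gives
\begin{equation*}
\frac{i}{2\Phi}\cL=\pa_t+\frac{\Phi'}{\Phi}\pa_y+b(y)+e^{-t}P_3,\qquad
b(0)=\beta=\frac\kappa2+\frac{iV_1}{2\nu_q},
\end{equation*}
where $P_3$ is a polynomial in $\pa_t,\pa_y$ with coefficients smooth in
$(e^{-t},y).$ As $\Phi'/\Phi=\kappa y+O(y^2),$ we may define
\begin{equation*}
\tilde y=y\exp\int_0^y\Big(\frac{\kappa\Phi}{\Phi'}-\frac1{y'}\Big)dy',\qquad
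v=e^{-\beta t}\exp\Big(\int_0^y(\beta-b)\frac{\Phi}{\Phi'}\,dy'\Big)\,
w(t,\tilde y).
\end{equation*}
In this section $\cF_\gamma$ denotes the smooth functions on
$\{t\ge t_0,\ |\tilde y|\le\tilde y_0\}$ all of whose derivatives are
$O(e^{(\gamma+\ep)t})$ for every $\ep>0.$ The equation becomes
\begin{equation}\label{E.max}
(L_0+\cE)w\in\cF_{-\infty},\qquad L_0=\pa_t+\kappa\tilde y\pa_{\tilde y},\qquad
\cE:\cF_\gamma\to\cF_{\gamma-1}.
\end{equation}

\begin{lemma}\label{L.onto}
For each $\gamma,$ $L_0$ maps $\cF_\gamma$ onto itself.
\end{lemma}

\begin{proof}
Choose an integer $n_0\ge0$ with $n_0\kappa>-\gamma,$ and write $f\in\cF_\gamma$
as $\sum_{n<n_0}f_n(t)\tilde y^n+\tilde y^{n_0}f'$ with $f'\in\cF_\gamma.$ Solve
$(\pa_t+n\kappa)h_n=f_n$ by integrating from $t_0$ if $\gamma\ge-n\kappa,$ and
from $\infty$ otherwise. Then $L_0$ maps
\begin{equation*}
\sum_{n<n_0}h_n(t)\tilde y^n+\tilde y^{n_0}\int_{t_0}^t
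e^{-n_0\kappa(t-t')}f'\big(t',e^{-\kappa(t-t')}\tilde y\big)\,dt'\in\cF_\gamma
\end{equation*}
to $f.$
\end{proof}

The function $(e^{-\kappa t}\tilde y)^n$ is annihilated by $L_0.$ By repeated use
of the lemma and asymptotic summation, it can be corrected to a solution
\begin{equation*}
w_n\in(e^{-\kappa t}\tilde y)^n+\cF_{-n\kappa-1}
\end{equation*}
of \eqref{E.max}. We fix such a solution for each $n\ge0.$

\begin{prop}\label{P.max}
If $u$ is as in Corollary~\ref{C.reg} then $w\sim\sum_na_nw_n$ for unique
constants $a_n,$ and $M_+(q)u=\sum_na_nx^n$ defines an isomorphism
$\Emic+(q)\to\CC[[x]].$ Every outgoing germ is $L^2_s$ at $q$ for all
$s<(\kappa-1)/2,$ and in particular for some $s>-1/2.$
\end{prop}

\begin{proof}
By \eqref{E.cut}, every germ has a representative to which Corollary~\ref{C.reg}
applies. With the Sobolev inequality this gives $v\in\cF_0,$ so
$w\in\cF_{\kappa/2},$ if $\tilde y_0$ is small.

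Let $w\in\cF_\gamma$ be any solution of \eqref{E.max}. Then
$L_0w\in\cF_{\gamma-1}.$ By Lemma~\ref{L.onto}, $w$ differs by an element of
$\cF_{\gamma-1}$ from a null solution of $L_0,$ which has the form
$a(e^{-\kappa t}\tilde y)$ with $a$ smooth. Taylor's theorem shows that
\begin{equation*}
w-\sum_{\gamma-1<-n\kappa\le\gamma}a_nw_n\in\cF_{\gamma-1}
\end{equation*}
for some $a_n;$ the terms with $-n\kappa>\gamma$ are absent because
$w\in\cF_\gamma.$ The difference again solves \eqref{E.max}, so we may iterate to
obtain the expansion. Its coefficients are determined by
\begin{equation}\label{E.Mmax}
a_n=\lim_{t\to\infty}\frac{e^{n\kappa t}}{n!}\,
\pa_{\tilde y}^n\Big(w-\sum_{j<n}a_jw_j\Big)(t,0).
\end{equation}
They all vanish exactly when $u$ is rapidly decreasing in a sector about $y=0,$
that is, when the germ is zero. The expansion also shows that $w\in\cF_0,$ so
$v\in\cF_{-\kappa/2}.$ This is the stated decay.

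Conversely, for any $a_n,$ an asymptotic sum $w$ of $\sum a_nw_n$ solves
\eqref{E.max}. Each application of $D_r$ or $r^{-1}D_y$ to the corresponding $v$
gains a factor $r^{-1}.$ So near $q,$ $\WF(u)$ lies in the curve
$\{\nu=\Phi(y),\ \mu=\Phi'(y)\}.$ On this curve $\nu\ge\nu_q,$ because
$\Phi''(0)>0,$ and $u$ is outgoing.
\end{proof}

Propositions~\ref{P.min} and~\ref{P.max} prove Theorem~\ref{T.Morse}(i).

\section{Microlocal Morse decomposition}\label{S.Morse}

Each $\cN_k$ is the full space of outgoing waves for another potential. In the
following lemma $\nu_0=0,$ and a tilde marks the objects associated with
$\tilde V.$

\begin{lemma}\label{L.raise}
Let $\nu_{k-1}<c<\nu_k.$ There is a potential $\tilde V,$ satisfying the same
hypotheses as $V,$ such that
$\tilde\Sigma\cap\{\nu\ge c\}=\Sigma\cap\{\nu\ge c\},$ the operator $\tilde L-L$
maps distributions with wavefront set in this set into $\dCI,$ and
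$\tilde\nu_1=\nu_k.$ In particular $\tilde\cN=\cN_k.$
\end{lemma}

\begin{proof}
The number $\ev-c^2$ is not a critical value of $V_0.$ Choose a smooth $F$ with
$F'>0$ which is the identity near $(-\infty,\ev-c^2]$ and exceeds $\ev$ at all
the larger critical values. Set $\tilde V=F(V).$ Then $\tilde V_0$ is Morse, and
its critical values below $\ev$ are those of $V_0$ below $\ev-c^2.$ Where
$\nu\ge c$ on either $\Sigma$ or $\tilde\Sigma$ we have $V_0\le\ev-c^2,$ and
$\tilde V=V$ near such points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Morse}(ii)]
By \eqref{E.iso} we may work with $\cN_k.$ Each point of $\WF(v),$ $v\in\cN_k,$
flows backward to a radial point in $\WF(v).$ So the germs of $v$ on $\RP_k$
vanish exactly when $v\in\cN_{k+1}.$

Let $u$ represent an outgoing germ at $q\in\RP_k,$ cut off as in \eqref{E.cut}.
If $q$ is a minimum then $u$ is already an element of $\cN_k,$ and it is the only
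one with this germ and with wavefront set in $\{q\}.$ If $q$ is a maximum then
$k<m,$ and $f=Lu$ has wavefront set in $\Sigma\cap\{\nu\ge c\}$ for some
$c\in(\nu_k,\nu_{k+1}).$ Apply Lemma~\ref{L.raise} with this $c.$ By
\eqref{E.WF}, $\WF(\tilde R_+f)\subset\{\nu\ge c\},$ and hence
$L\tilde R_+f-f\in\dCI.$ Therefore $u-\tilde R_+f\in\cN_k.$ It has the given germ
at $q$ and zero germ at the other points of $\RP_k.$ This proves exactness.

For the topology, suppose inductively that $\cN_k$ is closed in $\cN.$ On the
Fr\'echet space $\{f\in\dCI;\ R_+f\in\cN_k\},$ formulas \eqref{E.Mmin} and
\eqref{E.Mmax} express $M_+(q)R_+f$ through pointwise limits of continuous linear
maps. By the Banach--Steinhaus theorem, $M_+(q)$ is continuous on $\cN_k$ for
$q\in\RP_k.$ So $\cN_{k+1}$ is closed, and the surjection in \eqref{I.seq} is
open by the open mapping theorem.
\end{proof}

\section{Pairing and duality}\label{S.Pair}

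The remaining assertions rest on the fact that the waves in $\cN_k$ detect all
wavefront set in $\{\nu\ge\nu_k\}.$

\begin{lemma}\label{L.detect}
Suppose that $\WF(w)\subset\Sigma$ and $\WF(Lw)\subset\{\nu<\nu_k\}.$ Then
$J(v,w)=0$ for all $v\in\cN_k$ if and only if $\WF(w)\subset\{\nu<\nu_k\}.$
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{E.J0}. For necessity, take $c$ and $\tilde V$ as
in Lemma~\ref{L.raise}. Let $Q$ be microsupported in $\{\nu>c\}$ and microlocally
the identity near $\Sigma\cap\{\nu\ge\nu_k\}.$ Then $\tilde LQw$ has wavefront
set in $\tilde\Sigma\cap\{\nu<\nu_k\},$ and $\nu_k=\tilde\nu_1.$ By \eqref{E.WF},
\begin{equation*}
\tilde w=Qw-\tilde R_-\tilde LQw\quad\text{satisfies}\quad
\tilde L\tilde w=0,\quad\WF(w-\tilde w)\subset\{\nu<\nu_k\}.
\end{equation*}
If $f\in\dCI$ then $\tilde R_+f\in\cN_k.$ Since the flux does not depend on the
potential,
\begin{equation*}
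i\langle f,\tilde w\rangle=J(\tilde R_+f,\tilde w)=J(\tilde R_+f,w)=0.
\end{equation*}
Thus $\tilde w=0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Morse}(iii)]
We saw in \eqref{E.BJ} that $E^{-\infty}$ is the dual of $\cN.$ For
$w\in E^{-\infty},$ each point of $\WF(w)$ flows forward to a radial point in
$\WF(w).$ So for $1\le k<m,$ the set $\WF(w)$ lies in $\{\nu<\nu_{k+1}\}$ only if
it lies in $\{\nu\le\nu_k\}.$ With Lemma~\ref{L.detect} this gives
\begin{equation}\label{E.ann}
E^{-\infty}_k\text{ is the annihilator of }\cN_{k+1},\qquad0\le k\le m,
\end{equation}
the two extreme cases being trivial. By the Hahn--Banach theorem,
$E^{-\infty}_k/E^{-\infty}_{k-1}$ is the dual of
$\cN_k/\cN_{k+1}=\bigoplus_{q\in\RP_k}\Emic+(q).$

Let $w_q$ represent an incoming germ at $q\in\RP_k,$ cut off as in \eqref{E.cut}.
For $v\in\cN_k$ we have $\WF(v)\cap\WF(w_q)\subset\{q\},$ so by \eqref{E.J0} the
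flux $J(v,w_q)$ depends only on the two germs at $q.$ This is the localization of
$B.$ It is continuous in $v,$ by \eqref{E.J} and the Banach--Steinhaus theorem.
By Lemma~\ref{L.detect} it vanishes for all $v$ only if the germ of $w_q$ is
zero. So we have an injection $\Emic-(q)\to\Emic+(q)'.$

If $v\in\cN_k$ and $w\in E^{-\infty}_k$ then $\WF(v)\cap\WF(w)\subset\RP_k,$ and
$J(v,w)$ is the sum of the local pairings. The composite
\begin{equation*}
E^{-\infty}_k/E^{-\infty}_{k-1}\longrightarrow\bigoplus_{q\in\RP_k}\Emic-(q)
\longrightarrow\bigoplus_{q\in\RP_k}\Emic+(q)'
\end{equation*}
is therefore the isomorphism found above. As the second map is injective, both
maps are isomorphisms.
\end{proof}

We turn to $E^0.$ For $f\in\dCI,$ \eqref{E.BJ} gives
\begin{equation}\label{E.pos}
B(Sf,Sf)=2\im\langle R_+f,f\rangle=J(R_+f,R_+f),
\end{equation}
which is non-negative since $L$ is self-adjoint. So $B$ is a non-negative
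Hermitian form on $E^\infty.$ It is definite by \eqref{E.BJ} and the
Cauchy--Schwarz inequality. Write $\|\cdot\|_B$ for its norm.

\begin{prop}\label{P.Hilbert}
The completion of $E^\infty$ in $\|\cdot\|_B$ is $E^0,$ with the inner product
\eqref{I.B}. Moreover $E^0\subset L^2_s$ for every $s<-1/2.$
\end{prop}

\begin{proof}
Let $\cH$ be the completion. For $w\in E^\infty,$ $f\in\dCI$ and $s>1/2,$
\begin{equation}\label{E.CS}
|\langle f,w\rangle|=|B(Sf,w)|\le\|Sf\|_B\|w\|_B\lesssim\|f\|_s\|w\|_B.
\end{equation}
So the inclusion extends to a continuous map $\cH\to E^{-\infty}\cap L^2_{-s},$
under which $(Sf,w)_\cH=i\langle f,w\rangle.$ This identity shows that the map is
injective.

Let $G=G^*\in\Psi^{-1/2}$ be compactly microsupported in $\{|\nu|<\nu_1\}$ and
elliptic on $\Sigma\cap\{|\nu|\le\nu_1/2\}.$ By \eqref{E.LAP}, $SG$ is continuous
from $L^2$ to $\CmI.$ By \eqref{E.LAP}, and \eqref{E.prop} with $s=-1/2,$ the
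operator $GR_+G$ is bounded on $L^2.$ Hence \eqref{E.pos} gives
\begin{equation}\label{E.SG}
\|SGf\|_B\lesssim\|f\|_{L^2},\qquad f\in\dCI.
\end{equation}
If $w\in\cH,$ it follows that $|\langle f,Gw\rangle|\lesssim\|f\|_{L^2}.$ Thus
$Gw\in L^2$ and $w\in E^0.$

Conversely, let $w\in E^0.$ By \eqref{E.prop}, $w$ is $L^2_{-1/2}$ on
$\{|\nu|<\nu_1\}.$ So $LAw=[L,A]w$ lies in $L^2_{1/2},$ with wavefront set where
$G$ is elliptic, and we can write $LAw=Gf+f_0$ with $f\in L^2$ and $f_0\in\dCI.$
Choose $f_j\in\dCI$ tending to $f$ in $L^2.$ The sequence $S(Gf_j+f_0)$ is Cauchy
in $\cH$ by \eqref{E.SG}, and tends to $w$ in $\CmI$ by \eqref{E.repr}. So
$w\in\cH,$ and for $w'\in\cH,$
\begin{equation*}
(w,w')_\cH=i\langle f,Gw'\rangle+i\langle f_0,w'\rangle
=i\langle LAw,w'\rangle=B(w,w').\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.AC}]
Waves at distinct minima have disjoint wavefront sets, so they are orthogonal.
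By \eqref{E.flux} and \eqref{E.pos}, $M_+$ is an isometry from $E^\infty_{\Min}$
onto a dense subspace of $\bigoplus_qL^2(\RR;2\nu(q)\,dY).$ It remains to show
that any $w\in E^0$ orthogonal to $E^\infty_{\Min}$ is zero.

We show by descending induction that $w$ annihilates each $\cN_k,$ starting from
$\cN_{m+1}=0.$ If $w$ annihilates $\cN_{k+1}$ then
$\WF(w)\subset\{\nu\le\nu_k\},$ by \eqref{E.ann}. Let $v\in\cN_k.$ Subtracting
waves at the minima does not change $J(v,w),$ so we may assume that the germs of
$v$ at the minima in $\RP_k$ vanish. Then $\WF(v)\cap\WF(w)$ consists of maxima
in $\RP_k.$ At these points $v$ is $L^2_s$ for some $s>-1/2,$ by
Proposition~\ref{P.max}. On the other hand $w\in L^2_{s'}$ for every $s'<-1/2.$
So $J(v,w)=0$ by \eqref{E.J0}. Thus $w$ annihilates $\cN_1=\cN,$ and $w=0.$
\end{proof}

By \eqref{E.pos}, complex conjugation preserves $\|\cdot\|_B.$ Hence the incoming
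parameterization $M_-u=\overline{M_+\bar u}$ is also unitary, and so is the
scattering matrix $M_+M_-^{-1}.$ We end by letting $\ev$ vary.

\begin{cor}[Asymptotic completeness]\label{C.AC}
Let $I\subset(\min V_0,\infty)$ be a compact interval containing no critical
value of $V_0.$ Then $f\mapsto(2\pi)^{-1/2}M_+(\ev)S(\ev)f,$ $f\in\dCI,$ induces
a unitary operator from the spectral subspace of $P$ for $I,$ with the $L^2$
eigenfunctions removed, onto
$\bigoplus_{q\in\Min_+}L^2(I\times\RR;2\nu(q)\,d\ev\,dY).$
\end{cor}

\begin{proof}
By \eqref{E.LAP}, the spectrum of $P+\Pi$ is absolutely continuous near $\ev.$ So
in $I$ the operator $P$ has finitely many eigenvalues and no singular continuous
spectrum.

For $a\in\cS(\RR),$ let $u_a$ be given by \eqref{E.ansatz} with $w=e^{-it\sH}a.$
It depends measurably on $\ev,$ and differs from the wave at $q$ with datum $a$
by an element of $L^2_s$ with $s>-1/2.$ So the $q$ component of $M_+Sf$ has inner
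product
\begin{equation*}
\frac1{2\nu_q}\lim_{R\to\infty}i\langle[\phi_R,\Delta]R_+f,u_a\rangle
\end{equation*}
with $a$ in $L^2(\RR).$ Hence $M_+Sf$ is measurable in $\ev.$

Let $\varphi$ be a bounded Borel function vanishing off $I$ and at the
eigenvalues. By Stone's formula, \eqref{E.pos} and Theorem~\ref{T.AC},
$\varphi(P)f\mapsto(2\pi)^{-1/2}\varphi(\ev)M_+Sf$ preserves inner products. It
therefore extends to an isometry on the subspace in question. Choose a sequence
$f_j$ dense in $\dCI.$ A function orthogonal to the range is, for almost every
$\ev,$ orthogonal to all the $M_+Sf_j.$ These are dense, by Theorem~\ref{T.AC},
so the function vanishes.
\end{proof}

\end{document}
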